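\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\allowdisplaybreaks

\begin{document}

\title{When Is Superposition Coding Optimal for the Gaussian Broadcast Channel with One-Bit Outputs?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-receiver Gaussian broadcast channel in which each receiver keeps only the sign of its observation. This channel is neither degraded nor less noisy at any power. We determine its capacity region whenever the stronger receiver has a signal-to-noise ratio (SNR) of at most 0 dB, for every ratio of the channel gains, and show that superposition coding achieves it. Part of the boundary is determined at every SNR. At high SNR the answer changes: for any two unequal gains the sum capacity eventually exceeds one bit, which superposition coding cannot reach. We also find the limiting capacity region as the stronger SNR tends to infinity with the weaker SNR fixed. The supremum of the sum capacity over all gains and powers is exactly $\log_2(1+\sqrt2)\approx1.27$ bits.
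\end{abstract}

\section{Introduction}

A one-bit analog-to-digital converter is a single comparator. It needs little power and no gain control, which makes it attractive for wideband links operating at low SNR per sample. For a single Gaussian link its effect is well understood. Singh, Dabeer and Madhow \cite{SDM} proved that antipodal signaling is optimal for a sign detector, by symmetrizing the input and showing that the resulting rate is concave in the power. Koch and Lapidoth \cite{KL} showed that an asymmetric threshold recovers the low-SNR loss.

Less is known with several users. For the multiple access channel a single-letter formula is available, and Rassouli, Varasteh and G\"und\"uz \cite{RVG} proved that its boundary is attained by discrete inputs. For the broadcast channel the difficulty is more basic. Without quantization the channel is degraded and superposition coding is optimal \cite{Cover,Bergmans}. Quantization destroys this order. Chandrasekaran, Mohammed and Chockalingam \cite{CMC} observed that the unquantized solution does not carry over, and gave achievable regions for finite constellations. Nam and Lee \cite{NL} showed that with one-bit outputs the weaker receiver can even be sent a secret from the stronger one. The converses for degraded, less noisy and more capable channels \cite[Ch.~5]{EK} therefore do not apply. To our knowledge, the capacity region has not been determined for any pair of unequal gains.

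We determine it for all gain ratios when the stronger receiver operates at or below 0 dB (Theorem~\ref{thm:low}). We then show that the same formula fails at high SNR (Theorem~\ref{thm:fail}), and find the region in the limit of a very strong first receiver (Theorem~\ref{thm:limit}). We use the symmetrization of \cite{SDM} and a quantitative form of its concavity result. The idea of comparing the receivers only on the distributions that matter for the boundary is due to Nair \cite{Nair} and to Kim, Nachman and El Gamal \cite{KNE}. The new steps are a sign-flipping argument, which produces such distributions, and an inequality that charges any advantage of the weaker receiver to the loss from unequal amplitudes. We do not determine the whole region for all parameters. What remains open is stated in Section~\ref{sec:conclusion}.

\section{System Model}

After scaling the input, the channel is
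\begin{equation}
Y_1=\sgn(X+Z_1),\qquad Y_2=\sgn(\theta X+Z_2),
\end{equation}
where $0<\theta<1$ and $Z_1,Z_2$ are standard normal, independent of each other and across time. Each receiver has its own private message. The power, averaged over time and messages, is at most $P>0$, so the two SNRs are $P$ and $\theta^2P$. The capacity region $\cC(P,\theta)$, under average error probability, is compact and convex. A complex channel whose receivers remove the carrier phase before one-bit I/Q quantization amounts to two uses of this channel. Rates are in nats.

Let $\phi$ and $Q$ be the standard normal density and tail, and let $h$ be the binary entropy. Define
\begin{gather}
\tau(x)=1-2Q(x),\qquad \Gamma(u)=c(\tau(\sqrt u)),\\
c(m)=\ln2-h\Big(\frac{1+m}{2}\Big)=\sum_{j\ge1}\frac{m^{2j}}{2j(2j-1)},\label{eq:series}
\end{gather}
for $u\ge0$ and $|m|\le1$. Then $\E[Y_1|X]=\tau(X)$, $\E[Y_2|X]=\tau(\theta X)$, and $\Gamma(P)$ is the capacity of the first link \cite{SDM}. The odd function $\tau$ is increasing, and concave on $[0,\infty)$, so for $x\ge0$
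\begin{equation}\label{eq:tau}
\theta\tau(x)\le\tau(\theta x)\le\tau(x)\le\sqrt{2/\pi}\,x .
\end{equation}
The function $c$ is even and convex. By (\ref{eq:series}),
\begin{equation}\label{eq:scale}
c(zm)\le z^2c(m)\quad(|z|\le1),\qquad c(m)\le m^2\ln2 .
\end{equation}

For a finitely supported law $\mu$ of $X$, put
\[
m_1(\mu)=\E_\mu\tau(X),\qquad m_2(\mu)=\E_\mu\tau(\theta X).
\]
A pair $(U,X)$ is \emph{admissible} if it takes finitely many values and $\E X^2\le P$. We write $m_j(U)$ for $m_j$ of the conditional law of $X$ given $U$. Then
\begin{align}
I(X;Y_1|U)&=\E\big[\Gamma(X^2)-c(m_1(U))\big],\label{eq:I1}\\
I(U;Y_j)&=\E\,c(m_j(U))-c\big(\E\,m_j(U)\big).\label{eq:I2}
\end{align}

The first receiver is not less noisy at any power. Indeed, $\tau(\theta x)/\tau(x)$ is strictly increasing for $x>0$ (Appendix~\ref{app:residual}). Hence some two-point law $\mu$ on $[-\sqrt P,\sqrt P]$ has $m_1=0\ne m_2$. If $U$ is a fair choice between $\mu$ and its reflection, then $I(U;Y_1)=0<I(U;Y_2)$.

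We use two standard inner bounds, with the usual input cost constraint. For admissible $(U,X)$, \emph{superposition coding} \cite{Cover}, \cite[Ch.~5]{EK} achieves all nonnegative rates with
\begin{equation}\label{eq:sup}
\begin{gathered}
R_1\le I(X;Y_1|U),\quad R_2\le I(U;Y_2),\\
R_1+R_2\le I(X;Y_1).
\end{gathered}
\end{equation}
For finite $(U,V)$ and $X=f(U,V)$ with $\E X^2\le P$, \emph{Marton coding} \cite{Marton}, \cite[Ch.~8]{EK} achieves all nonnegative rates with
\begin{equation}\label{eq:marton}
\begin{gathered}
R_1\le I(V;Y_1),\quad R_2\le I(U;Y_2),\\
R_1+R_2\le I(V;Y_1)+I(U;Y_2)-I(U;V).
\end{gathered}
\end{equation}
Our converses start from the K\"orner--Marton outer bound \cite{Marton}.

\begin{lemma}\label{lem:outer}
If $(R_1,R_2)\in\cC(P,\theta)$ and $\epsilon>0$, then some admissible pair satisfies $R_2\le I(U;Y_2)+\epsilon$ and
\[
R_1+R_2\le I(U;Y_2)+I(X;Y_1|U)+\epsilon .
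\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:outer}.
\end{proof}

\section{Capacity Region at Low SNR}

Let $\cR(P,\theta)$ be the closure of the set of nonnegative rate pairs with
\begin{equation}\label{eq:region}
R_1\le I(X;Y_1|U),\qquad R_2\le I(U;Y_2)
\end{equation}
for some admissible pair. This would be the capacity region if the channel were degraded. We compare the weighted sums
\[
S(\lambda)=\max_{\cC(P,\theta)}(R_1+\lambda R_2),\quad
F(\lambda)=\max_{\cR(P,\theta)}(R_1+\lambda R_2)
\]
for $\lambda\ge0$. We first reduce to symmetric inputs. Next we show that $S=F$ for $\lambda\ge1/\theta$ at every SNR. Finally we show that, at low SNR, nothing beats serving the first receiver alone when $\lambda\le1/\theta$.

\subsection{Optimality of symmetric inputs}

Given an admissible pair, its \emph{symmetrization} is $((U,\xi),\xi X)$, where $\xi$ is an independent uniform sign. This leaves the power and (\ref{eq:I1}) unchanged, and it removes the last term of (\ref{eq:I2}). Define
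\begin{equation}
J_\lambda(\mu)=\lambda c(m_2(\mu))-c(m_1(\mu))+\E_\mu\Gamma(X^2).
\end{equation}

\begin{proposition}\label{prop:sym}
The set $\cR(P,\theta)$ is convex, and
\begin{equation}\label{eq:F}
F(\lambda)=\sup\E\,J_\lambda(P_{X|U}),
\end{equation}
the supremum being over admissible pairs. For $\lambda\ge1$ we have $S(\lambda)\le F(\lambda)$. In (\ref{eq:region}) it suffices to use symmetrizations of pairs in which $U$ takes at most three values and each conditional law has at most four atoms.
\end{proposition}
\begin{proof}
By symmetrization we may replace the bounds in (\ref{eq:region}) by $\E[\Gamma(X^2)-c(m_1(U))]$ and $\E c(m_2(U))$. These are linear in the law of $U$, as is the power. This gives convexity and (\ref{eq:F}). For $\lambda\ge1$, add $\lambda-1$ times the first inequality of Lemma~\ref{lem:outer} to the second to get $S\le F$.

For each conditional law, maximize $\E\Gamma(X^2)$ over laws on the same finite support with the same $m_1$, $m_2$ and second moment. This linear program has four equality constraints, so it has a solution with at most four atoms. Then maximize the first rate bound over the law of $U$, keeping the second bound and the power fixed. This program has three equality constraints.
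\end{proof}

\subsection{Optimality of superposition coding for large weights}

Call $\mu$ \emph{ordered} if $|m_1(\mu)|\ge|m_2(\mu)|$. For large weights, any law can be ordered at no cost by flipping signs.

\begin{lemma}\label{lem:flip}
Let $\lambda\ge1/\theta$. For every finitely supported $\mu$ there is an ordered law $\mu'$ with the same distribution of $|X|$ and with $J_\lambda(\mu')\ge J_\lambda(\mu)$.
\end{lemma}
\begin{proof}
Suppose $\mu$ is not ordered. After a reflection, $m_2(\mu)>|m_1(\mu)|$. Let $\mu^+$ be the law of $|X|$ and set $\mu_t=(1-t)\mu+t\mu^+$ for $0\le t\le1$. Then $m_j(\mu_t)=m_j(\mu)+t\Delta_j$, where
\[
\Delta_1=2\E_\mu[\tau(|X|);X<0],\ \ \Delta_2=2\E_\mu[\tau(\theta|X|);X<0].
\]
By (\ref{eq:tau}), $\Delta_2\ge\theta\Delta_1\ge0$ and $m_1(\mu_1)\ge m_2(\mu_1)$. So there is a first $t^*\in(0,1]$ at which $m_1=m_2$. On $[0,t^*]$ we have $m_1\le m_2$ and $m_2>0$. Since $c'$ is odd and increasing, on this interval
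\begin{align*}
\frac{d}{dt}J_\lambda(\mu_t)&=\lambda c'(m_2)\Delta_2-c'(m_1)\Delta_1\\
&\ge c'(m_2)(\lambda\theta-1)\Delta_1\ge0 .
\end{align*}
Take $\mu'=\mu_{t^*}$.
\end{proof}

\begin{proposition}\label{prop:large}
For all $P$ and $\theta$ and every $\lambda\ge1/\theta$, we have $S(\lambda)=F(\lambda)$. Superposition coding approaches this value.
\end{proposition}
\begin{proof}
Take any admissible pair, apply Lemma~\ref{lem:flip} to each conditional law, and symmetrize. The power is unchanged and the objective in (\ref{eq:F}) does not decrease. The new pair satisfies
\[
I(U;Y_1)=\E c(m_1(U))\ge\E c(m_2(U))=I(U;Y_2).
\]
Since $I(X;Y_1)=I(U;Y_1)+I(X;Y_1|U)$, the sum constraint in (\ref{eq:sup}) is redundant. Hence $S(\lambda)\ge F(\lambda)$. Proposition~\ref{prop:sym} gives the reverse inequality.
\end{proof}

\subsection{Optimality of antipodal signaling for small weights}

The weight $1/\theta$ remains to be examined. An input can favor the second receiver only by using unequal amplitudes, and unequal amplitudes are costly because $\Gamma$ is concave. We measure the cost by the gap to the tangent at $P$:
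\begin{equation}
G(u)=\Gamma(P)+\Gamma'(P)(u-P)-\Gamma(u).
\end{equation}

\begin{lemma}\label{lem:gap}
The function $\Gamma$ is increasing and concave, and $\Gamma(u)\le u/\pi$. With $y=\frac25(u-P)$ and $\rho(y)=y-1+e^{-y}$,
\begin{equation}\label{eq:gap}
G(u)\ge\frac{5}{2\pi}\,e^{-P/2}\rho(y)\qquad(u\ge0).
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:gap}.
\end{proof}

To measure the benefit, put $\kappa=\tau(\theta\sqrt P)/\tau(\sqrt P)\in[\theta,1)$ and write
\begin{equation}\label{eq:r}
\tau(\theta x)=\kappa\,\tau(x)+(1-\kappa)\,r(x).
\end{equation}
The residual $r$ is odd and vanishes at $\pm\sqrt P$. When $\kappa^2<\theta$, set
\[
K=\frac{(1-\kappa)^2}{\theta-\kappa^2}.
\]

\begin{lemma}\label{lem:cs}
If $\kappa^2<\theta$, then for all $m,m'\in[-1,1]$,
\[
\theta^{-1}c\big(\kappa m+(1-\kappa)m'\big)-c(m)\le K\,c(m').
\]
\end{lemma}
\begin{proof}
We have $\kappa^2/\theta+(1-\kappa)^2/(\theta K)=1$. For $j\ge1$, Jensen's inequality followed by Cauchy--Schwarz gives
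\begin{align*}
\big(\kappa m+(1-\kappa)m'\big)^{2j}&\le\big(\kappa|m|^j+(1-\kappa)|m'|^j\big)^2\\
&\le\theta\,m^{2j}+\theta K\,(m')^{2j}.
\end{align*}
Sum over $j$ with the positive coefficients in (\ref{eq:series}).
\end{proof}

The next lemma says that the cost exceeds the benefit at every input value.

\begin{lemma}\label{lem:residual}
Assume that
\begin{equation}\label{eq:H}
P\le1\qquad\text{or}\qquad\theta\le\frac{e^{-P}}{6P}.
\end{equation}
Then $\kappa^2<\theta$, and every real $x$ satisfies $|r(x)|\le1$ and
\[
K\,c(r(x))\le G(x^2).
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:residual}.
\end{proof}

\begin{proposition}\label{prop:small}
Under (\ref{eq:H}), $S(\lambda)=F(\lambda)=\Gamma(P)$ for $0\le\lambda\le1/\theta$.
\end{proposition}
\begin{proof}
For any finitely supported $\mu$, (\ref{eq:r}) gives $m_2=\kappa m_1+(1-\kappa)\E_\mu r(X)$. By Lemma~\ref{lem:cs}, convexity of $c$, and Lemma~\ref{lem:residual},
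\[
\theta^{-1}c(m_2)-c(m_1)\le K\,\E_\mu c(r(X))\le\E_\mu G(X^2).
\]
Adding $\E_\mu\Gamma(X^2)$ to both sides yields
\[
J_{1/\theta}(\mu)\le\Gamma(P)+\Gamma'(P)\big(\E_\mu X^2-P\big).
\]
Averaging over $U$ in (\ref{eq:F}) gives $S(1/\theta)\le F(1/\theta)\le\Gamma(P)$. Both $S$ and $F$ are nondecreasing in $\lambda$. Both are at least $\Gamma(P)$, as we see by taking $U$ constant and $X$ uniform on $\pm\sqrt P$.
\end{proof}

The two ranges of weights meet at $1/\theta$, and we obtain the main result.

\begin{theorem}\label{thm:low}
Let $0<\theta<1$. If $P\le1$, or more generally if (\ref{eq:H}) holds, then
\[
\cC(P,\theta)=\cR(P,\theta),
\]
and superposition coding achieves this region. Explicitly, it is the closure of the set of nonnegative pairs satisfying
\begin{align*}
R_1&\le\sum_{k=1}^3p_k\Big[\E_{\mu_k}\Gamma(X^2)-c\big(\E_{\mu_k}\tau(X)\big)\Big],\\
R_2&\le\sum_{k=1}^3p_k\,c\big(\E_{\mu_k}\tau(\theta X)\big),
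\end{align*}
for a probability vector $(p_k)$ and laws $\mu_k$, each with at most four atoms, such that $\sum_kp_k\E_{\mu_k}X^2\le P$. The sum capacity is $\Gamma(P)$.
\end{theorem}
\begin{proof}
Both sets are compact, convex, and closed under decreasing a coordinate within the nonnegative quadrant. Such a set is determined by its maximal weighted sums for $\lambda\ge0$. These agree by Propositions~\ref{prop:large} and~\ref{prop:small}, and superposition coding approaches each of them. The explicit form follows from Proposition~\ref{prop:sym}.
\end{proof}

\section{Capacity Region at High SNR}

Superposition coding requires one receiver to decode both messages from binary outputs. Its sum rate is therefore at most $\ln2$, whichever receiver is chosen and even with time sharing. At high SNR one can do better. The sign of $X$ carries the first receiver's data. It is sent strongly when it agrees with the symbol intended for the second receiver, and weakly when it does not.

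\begin{theorem}\label{thm:fail}
For every $\theta\in(0,1)$ there is a finite $P_0(\theta)$ such that the sum capacity exceeds $\ln2$ for all $P\ge P_0(\theta)$. Superposition coding is then strictly suboptimal.
\end{theorem}
\begin{proof}
Let $U$ be a uniform sign, and let $V=-U$ with probability $1/4$ and $V=U$ otherwise. Send $X=\alpha V$ if $V=U$, and $X=\beta V$ otherwise. The channels from $V$ to $Y_1$ and from $U$ to $Y_2$ are binary symmetric, with crossover probabilities
\[
e_1=\tfrac34Q(\alpha)+\tfrac14Q(\beta),\quad
e_2=\tfrac34Q(\theta\alpha)+\tfrac14-\tfrac14Q(\theta\beta).
\]
The sum bound in (\ref{eq:marton}) equals $\ln2-h(e_1)+h(\frac14)-h(e_2)$. Since $h$ is concave and $h'(\frac14)=\ln3$, its limit as $\alpha\to\infty$ is at least
\[
\ln2-h\big(\tfrac14Q(\beta)\big)+\tfrac14Q(\theta\beta)\ln3 .
\]
As $\beta\to\infty$ we have $h(\frac14Q(\beta))=O(\beta^2Q(\beta))=o(Q(\theta\beta))$. Fix $\beta$ so that this limit exceeds $\ln2$. Then fix a finite $\alpha\ge\beta$ for which the sum bound does too, and take $P_0=\alpha^2$.
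\end{proof}

The same scheme is asymptotically optimal when the first receiver is very strong. The channel then approaches a semi-deterministic one, a class solved by Gelfand and Pinsker \cite{GP} and by Marton \cite{Marton}. Here the optimization over inputs can be carried out. For $P_2>0$, let $\cD(P_2)$ be the closure of the set of nonnegative pairs with
\begin{equation}\label{eq:D}
\begin{gathered}
R_1\le\ln2,\qquad R_2\le\E\,c\big((1-q)\tau(\alpha)\big),\\
R_1+R_2\le\E\big[c\big((1-q)\tau(\alpha)\big)+h(q)\big],
\end{gathered}
\end{equation}
where $(q,\alpha)$ is a finitely supported random element of $[0,1]\times[0,\infty)$ with $\E[(1-q)\alpha^2]\le P_2$.

\begin{theorem}\label{thm:limit}
Fix the second receiver's SNR $P_2>0$. As $\theta\to0$, the region $\cC(P_2/\theta^2,\theta)$ converges to $\cD(P_2)$ in Hausdorff distance.
\end{theorem}
\begin{proof}
\emph{Converse.} Take a pair from Lemma~\ref{lem:outer} and condition on a value of $U$. Reflecting the conditional law if needed, assume $m_2\ge0$. Let $q=\Pr(Y_1=-1)$ and $\alpha^2=\theta^2\E[X^2|Y_1=1]$ under this law. Averaging over $U$ gives $\E[(1-q)\alpha^2]\le P_2$. Since $\tau$ is increasing and concave on $[0,\infty)$,
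\begin{align*}
m_2&\le\E[\tau(\theta|X|);Y_1=1]+\E[\tau(\theta X)Q(X);X>0]\\
&\le(1-q)\tau(\alpha)+\theta .
\end{align*}
Here we used $\tau(\theta x)Q(x)\le\theta xQ(x)\le\theta\phi(x)\le\theta$ for $x>0$. The bound $|h(s)-h(t)|\le h(|s-t|)$ now gives
\[
c(m_2)\le c\big((1-q)\tau(\alpha)\big)+h(\theta/2).
\]
Also $I(U;Y_2)\le\E c(m_2(U))$, $I(X;Y_1|U)\le\E h(q)$, and $R_1\le\ln2$. So every achievable pair lies in $\cD(P_2)$ once each rate is reduced by $h(\theta/2)$ and truncated at zero.

\emph{Achievability.} By continuity we may assume that $\E[(1-q)\alpha^2]<P_2$. Let $U=(q,\alpha,\xi)$, with $\xi$ an independent uniform sign. Given $U$, let $V=-\xi$ with probability $q$ and $V=\xi$ otherwise. Put $\beta=\theta^{-1/2}$. Send $X=V\max(\alpha/\theta,\beta)$ if $V=\xi$, and $X=V\beta$ otherwise. Then
\[
\theta^2\E X^2\le\E[(1-q)\alpha^2]+\theta\le P_2
\]
for small $\theta$. Since $\beta\to\infty$ and $\theta\beta\to0$,
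\[
I(V;Y_1)\to\ln2,\qquad I(U;Y_2)\to\E c\big((1-q)\tau(\alpha)\big).
\]
Moreover $I(U;V)=\ln2-\E h(q)$. Thus the bounds (\ref{eq:marton}) converge to (\ref{eq:D}). Compactness of $\cD(P_2)$ turns this into Hausdorff convergence.
\end{proof}

Without quantization, the sum capacity equals the capacity of the stronger link. With one-bit outputs it can be larger, and we can give its supremum exactly.

\begin{corollary}\label{cor:sum}
The supremum of the sum capacity over all $P$ and $\theta$ is $\ln(1+\sqrt2)$.
\end{corollary}
\begin{proof}
The only stationary point of $h(q)-h(q/2)$ in $(0,1)$ is $q^*=1-1/\sqrt2$. Its value there, $\ln\frac{1+\sqrt2}{2}$, is its maximum on $[0,1]$. In Theorem~\ref{thm:limit}, take $q=q^*$ and let $\alpha$ and $P_2$ tend to infinity. The sum rate tends to $c(1-q^*)+h(q^*)=\ln(1+\sqrt2)$.

For the upper bound, condition on a value of $U$ and let $q_j=\Pr(Y_j=-1)$, reflecting so that $q_2\le\frac12$. We have $Q(x)\le2Q(\theta x)$ for all real $x$, so $q_1/2\le q_2\le\frac12$. Hence
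\[
c(m_2)-c(m_1)=h(q_1)-h(q_2)\le h(q_1)-h(q_1/2).
\]
Since $\Gamma\le\ln2$, (\ref{eq:F}) gives $S(1)\le F(1)\le\ln(1+\sqrt2)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Although the Gaussian broadcast channel with one-bit outputs is never less noisy, superposition coding achieves its capacity region when the stronger SNR is at most 0 dB. At every SNR it attains the largest weighted sum $R_1+\lambda R_2$ for $\lambda\ge1/\theta$. At high SNR it is strictly suboptimal for every pair of unequal gains, and Marton coding attains the limiting region when one receiver is very strong.

Outside condition (\ref{eq:H}), we have not determined the part of the boundary with $\lambda<1/\theta$ at finite SNR. We do not claim that 0 dB is the exact point at which superposition coding ceases to be optimal. Locating that point, and treating more receivers or finer quantizers, remain open.

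\appendices

\section{Proof of Lemma \ref{lem:outer}}\label{app:outer}

We recall the standard argument to confirm that it respects the power constraint and yields finite alphabets. For a code of length $n$ with messages $M_1,M_2$, put
\[
A_i=Y_1^{i-1},\quad B_i=Y_{2,i+1}^n,\quad U_i=(M_2,A_i,B_i).
\]
By Fano's inequality, up to terms $o(n)$,
\begin{align*}
nR_2&\le\sum_iI(M_2,B_i;Y_{2i})\le\sum_iI(U_i;Y_{2i}),\\
nR_1&\le\sum_iI(X_i;Y_{1i}|M_2,A_i)\\
&=\sum_i\big[I(B_i;Y_{1i}|M_2,A_i)+I(X_i;Y_{1i}|U_i)\big].
\end{align*}
The Csisz\'ar sum identity gives
\[
\sum_iI(B_i;Y_{1i}|M_2,A_i)=\sum_iI(A_i;Y_{2i}|M_2,B_i).
\]
Adding the first bound on $nR_2$ to the bound on $nR_1$, we obtain
\[
n(R_1+R_2)\le\sum_i\big[I(U_i;Y_{2i})+I(X_i;Y_{1i}|U_i)\big]+o(n).
\]
Take $U=(U_T,T)$ and $X=X_T$, with $T$ uniform on $\{1,\dots,n\}$. This pair takes finitely many values and has $\E X^2\le P$. \hfill$\square$

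\section{Proof of Lemma \ref{lem:gap}}\label{app:gap}

Let $x=\sqrt u$ and $\ell(x)=\operatorname{artanh}\tau(x)$. Since $c'=\operatorname{artanh}$,
\[
\Gamma'(u)=\frac{\phi(x)\ell(x)}{x},\qquad
\ell'(x)=\sqrt{\frac2\pi}\,\frac{e^{-u/2}}{1-\tau(x)^2}.
\]
The number $\tau(x)^2$ is the standard Gaussian measure of the square $[-x,x]^2$. Comparison with the inscribed disc, and with the centered disc of equal area, gives the classical bounds (see \cite{Polya})
\begin{equation}\label{eq:polya}
1-e^{-u/2}\le\tau(x)^2\le1-e^{-2u/\pi}.
\end{equation}
The left inequality gives $\ell'\ge\sqrt{2/\pi}$. Therefore
\begin{equation}\label{eq:lower}
\ell(x)\ge\sqrt{2/\pi}\,x,\qquad\Gamma'(u)\ge e^{-u/2}/\pi .
\end{equation}

We claim that $\ell'(x)\le\sqrt{2/\pi}\,(1+u/5)$. For $u\le5$, the right inequality in (\ref{eq:polya}) gives $\ell'\le\sqrt{2/\pi}\,e^{\delta u}$ with $\delta=2/\pi-1/2$. Since $5\delta<0.684<\ln2$, convexity gives $e^{\delta u}\le1+u/5$.

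For $u\ge5$, use $\phi(x)/Q(x)\le x+1/x\le6x/5$ and $Q(x)\le1/(2u)\le1/10$. Then
\[
\ell'(x)=\frac{\phi(x)}{2Q(x)(1-Q(x))}\le\frac{2x}{3}.
\]
On the other hand, $\sqrt{2/\pi}\,(1+u/5)\ge\sqrt{8/(5\pi)}\,x>0.7x$. This proves the claim.

Together with (\ref{eq:lower}), the claim gives $x\ell'/\ell\le1+u/5$, so
\[
\frac{d}{du}\ln\Gamma'(u)=-\frac12+\frac{x\ell'(x)/\ell(x)-1}{2u}\le-\frac25 .
\]
Thus $\Gamma$ is concave, and $\Gamma(u)\le\Gamma'(0)u=u/\pi$. Furthermore, $\Gamma'(t)$ lies below $\Gamma'(P)e^{-2(t-P)/5}$ for $t>P$ and above it for $t<P$. In both cases
\[
G(u)=\int_P^u\big(\Gamma'(P)-\Gamma'(t)\big)\,dt\ge\frac52\,\Gamma'(P)\rho(y).
\]
Now (\ref{eq:lower}) gives (\ref{eq:gap}). \hfill$\square$

\section{Proof of Lemma \ref{lem:residual}}\label{app:residual}

Since $r$ is odd and $r(0)=0$, we may take $x>0$. Put $u=x^2$, $w=u-P$ and $y=2w/5$.

\subsection{A formula for the residual}

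Define
\[
\omega(u)=\frac{\tau(\theta x)}{\tau(x)-\tau(\theta x)}
=\frac{\int_0^\theta e^{-ut^2/2}\,dt}{\int_\theta^1e^{-ut^2/2}\,dt}.
\]
Then $(\ln\omega)'=\frac12(\E T_+^2-\E T_-^2)$, where $T_-$ and $T_+$ have densities proportional to $e^{-ut^2/2}$ on $[0,\theta]$ and $[\theta,1]$ respectively. The density of $T_+$ is decreasing, so $\E T_+^2$ is at most its value under the uniform law. Hence
\[
0<(\ln\omega)'\le b:=\frac{1+\theta+\theta^2}{6}\le\frac12 .
\]
In particular, $\tau(\theta x)/\tau(x)$ is strictly increasing. Since $\omega(P)=\kappa/(1-\kappa)$, (\ref{eq:r}) gives
\begin{equation}\label{eq:z}
r(x)=z\,\tau(\theta x),\quad z=1-\frac{\omega(P)}{\omega(u)},\quad|z|\le|1-e^{-bw}|.
\end{equation}

We will also use
\begin{equation}\label{eq:elem}
\big(y+\tfrac25\big)(1-e^{-y})^2\le2\rho(y)\qquad(y\ge0).
\end{equation}
To prove this, put $v=1-e^{-y}\in[0,1)$, so that $\rho=y-v=\sum_{j\ge2}v^j/j$. Then
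\[
(2-v^2)\rho=v^2+\tfrac23v^3+\sum_{j\ge4}\frac{(j-4)v^j}{j(j-2)}\ge v^3+\tfrac23v^2 .
\]
Thus $2\rho\ge v^2(\rho+v+\frac23)=v^2(y+\frac23)$, which implies (\ref{eq:elem}).

\subsection{The case $P\le1$}

We first bound $K$. The function $\eta(t)=t\tau'(t)/\tau(t)$ satisfies $1/\eta(t)=\int_0^1e^{t^2(1-s^2)/2}ds$. So for $0<t\le1$,
\[
\frac1{\eta(t)}\le\sum_{j\ge0}\frac1{(2j+1)!!}\le\frac43+\frac1{15}\cdot\frac76<\frac{17}{12}.
\]
Integrating $\eta(t)/t$ over $[\theta\sqrt P,\sqrt P]$ gives $\theta\le\kappa\le\theta^{12/17}$. In particular $\kappa^2<\theta$. Write $\theta=e^{-2\nu}$. The ratio $(\kappa-\theta)/(1-\kappa)$ is increasing in $\kappa$, and $\sinh$ is convex on $[0,\infty)$. Therefore
\[
0\le\frac{\kappa-\theta}{\sqrt\theta\,(1-\kappa)}\le\frac{\sinh(5\nu/17)}{\sinh(12\nu/17)}\le\frac5{12}.
\]
Define $\chi$ by $K=\chi(1-\theta)/\theta$. The identity
\[
\theta(1-\kappa)^2-(1-\theta)(\theta-\kappa^2)=(\kappa-\theta)^2
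\]
gives $1/\chi\ge1-25/144$. Hence
\begin{equation}\label{eq:chi}
\chi\le\tfrac{144}{119}<1.211<2e^{-1/2}.
\end{equation}

Next put $\sigma=2\sqrt{\theta(1-\theta)}\le1$ and $t=2\theta-1$. Then $6\sigma b\le\sqrt{1-t^2}\,(2+t)$. This is at most $2$ for $t\le0$. For $t\ge0$ it is at most $(1-t^2/2)(2+t)\le2+t-t^2\le9/4$. So
\begin{equation}\label{eq:sb}
\sigma b\le3/8 .
\end{equation}

Since $w\ge-1$ and $b\le\frac12$, (\ref{eq:z}) gives $|z|\le1$, and so $|r(x)|\le1$. By (\ref{eq:scale}) and Lemma~\ref{lem:gap},
\[
c(r(x))\le z^2\Gamma(\theta^2u)\le z^2\theta^2u/\pi .
\]
With (\ref{eq:chi}), this gives
\begin{equation}\label{eq:Kc}
K\,c(r(x))\le\frac{\chi}{4\pi}\,u(\sigma z)^2\le\frac{e^{-1/2}}{2\pi}\,u(\sigma z)^2 .
\end{equation}
By (\ref{eq:gap}), it now suffices to show that $u(\sigma z)^2\le5\rho(y)$.

Suppose $w\ge0$. Concavity of $1-e^{-s}$ and (\ref{eq:sb}) give
\[
\sigma|z|\le\sigma(1-e^{-bw})\le1-e^{-\sigma bw}\le1-e^{-y}.
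\]
Also $u\le w+1=\frac52(y+\frac25)$. So (\ref{eq:elem}) yields $u(\sigma z)^2\le5\rho(y)$.

Suppose $w<0$. Then $u\le1$ and $b|w|\le\frac12$, so
\[
|z|\le2(\sqrt e-1)\,b|w|\le\tfrac43b|w| .
\]
By (\ref{eq:sb}), $u(\sigma z)^2\le w^2/4$. Since $y<0$, we have $5\rho(y)\ge\frac52y^2=\frac25w^2$, and the inequality holds here too.

\subsection{The case $P>1$ and $\theta\le e^{-P}/(6P)$}

By (\ref{eq:tau}) and (\ref{eq:polya}),
\[
\kappa^2\le\frac{2\theta^2P}{\pi(1-e^{-1/2})}\le2\theta^2P\le\frac\theta2,
\]
so $K\le2/\theta$. Also $b\le2/5$, so $|z|\le|1-e^{-y}|$.

If $w\ge0$, then $|r(x)|\le1$ and $u\le\frac52P(y+\frac25)$. By (\ref{eq:elem}), $uz^2\le5P\rho(y)$.

If $w<0$, then $|y|\le2P/5$ and $|r(x)|\le\theta\sqrt P\,e^{2P/5}\le1$. The inequality $\sinh|y|\ge|y|$ is equivalent to $(e^{|y|}-1)^2\le2e^{|y|}\rho(y)$. Hence $uz^2\le2Pe^{2P/5}\rho(y)$.

In both cases $uz^2\le5Pe^{2P/5}\rho(y)$. Using (\ref{eq:scale}), (\ref{eq:tau}) and (\ref{eq:gap}),
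\begin{align*}
K\,c(r(x))&\le\frac2\theta\cdot\frac{2\ln2}{\pi}\,\theta^2uz^2\\
&\le(8\ln2)\,\theta Pe^{9P/10}\,G(u)\le G(u),
\end{align*}
because $8\ln2<6$. \hfill$\square$

\end{document}
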